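\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Sl}{\mathcal{P}}
\newcommand{\BMS}{\mathfrak{P}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\hilb}{\mathrm{Hilb}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Global Bridgeland walls on $\PP^3$]{Global Bridgeland walls for skew lines and for plane curves with a point in $\PP^3$}
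\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alaoui Soulimani and Gulbrandsen described the Bridgeland chambers for two skew
lines in $\PP^3$ that touch one side of a hyperbola in the parameter plane. We
determine all walls and chambers in the region of the Bayer--Macr\`i--Stellari
family where the class has smaller phase than the structure sheaf. We do so for the
class of a plane curve of any degree $d\ge2$ union a point, which includes skew
lines ($d=2$) and twisted cubics ($d=3$). We also prove that every Chern character
of nonzero rank on $\PP^3$ has finitely many walls in the entire family.
\end{abstract}

\maketitle

\section{Introduction}

On a surface the Bridgeland walls for a fixed Chern character are nested, so they
can all be found along one curve in the parameter plane. On $\PP^3$ walls may cross,
and an actual wall may stop at a crossing. The standard tool is a theorem of Schmidt
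\cite{Sch}, which detects the walls reaching the hyperbola where the tilt slope
vanishes. It has been applied to twisted cubics \cite{Sch,Xia}, elliptic quartics
\cite{GLS} and canonical curves of genus four \cite{Rez}. Alaoui Soulimani and
Gulbrandsen \cite[Theorems 1.1 and 1.2]{AG} applied it to
$\hilb^{2m+2}(\PP^3)=\mathcal C\cup\mathcal S$, whose components parametrize conics
with a point and pairs of skew lines. They showed that a thin strip along the left
of the hyperbola meets three chambers. The moduli spaces are
$\mathcal C\cup\mathcal S$, a divisorial contraction $\mathcal C'\cup\mathcal S$,
and the Grassmannian $G(2,6)$. How to find the walls away from the hyperbola is a
question raised in \cite[Section 1.2]{Sch}.

In this paper we remove the restriction to the strip, and we allow any degree. Fix
$d\ge 2$ and let
\[
 v=\Big(1,0,-d,\tbinom{d+1}{2}-1\Big)
\]
be the Chern character of the ideal of a plane curve of degree $d$ union a point.
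Let $\BMS$ be the open set of stability conditions on $\PP^3$ given by
Bayer--Macr\`i--Stellari \cite{BMS} and Macr\`i \cite{Mac}. It contains all the
$\lambda_{\alpha,\beta,s}$-stability conditions used in \cite{AG,Sch}.

Normalize $\sigma\in\BMS$ so that points have phase $1$. The phases of the line
bundles $\OO(k)$ extend to an increasing homeomorphism $\psi\colon\RR\to(-2,1)$.
If $Z(v)\neq0$, let $\phi\in(-1,1]$ be its phase. We say that $\sigma$ is on the
\emph{ideal side} if $\phi<\psi(0)$. This holds whenever some ideal sheaf of class
$v$ is $\sigma$-stable. On the ideal side we define $a<b<0$ by
\[
 \psi(a)=\phi-1,\qquad \psi(b)=\phi .
\]
Put $\tau=3(d-1)(d+2)/(2d)$ and $\kappa=ab-2d$, and let
\[
 \Omega=\{a<b<0 \mid 2d(a+b+\tau)<\min(a\kappa,b\kappa)\}.
\]
Every point of $\Omega$ comes from a stability condition. For $d\ge3$ let
$\Omega^\circ=\Omega$. For $d=2$ let $\Omega^\circ\subset\Omega$ be defined by
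\begin{equation}\label{eq:final}
 a<-2,\qquad b>-2,\qquad (a+1)(b+1)<2,\qquad a+b<-3 .
\end{equation}
When $\kappa\ne0$ put $t=2d(a+b+\tau)/\kappa$ and $f=(x-a)(x-b)(x-t)$. Consider
three curves in $\Omega^\circ$, whose closures meet at $(-2d,-1)$:
\[
 W_0=\{\kappa=0,\ b\ge-1\},\quad W_1=\{b=-1\},\quad
 W_2=\{a\le-2d,\ b<-1,\ f(-1)=6\}.
\]

\begin{thm}\label{thm:main}
Let $d\ge2$, and consider objects of class $v$ and stability conditions on the ideal
side. Over $\Omega^\circ$ there are strictly semistable objects precisely on
$W_0\cup W_1\cup W_2$. The complement consists of four chambers, with the following
moduli spaces.
\begin{enumerate}
\item[(I)] For $b>-1$ and $\kappa>0$: the Hilbert scheme.
\item[(II)] For $a<-2d$, $b<-1$ and $f(-1)<6$: the space $\mathcal C'\cup\mathcal S$
if $d=2$; the union of the twisted cubic component and a $\PP^9$-bundle over
$\PP^3\times\check\PP^3$ if $d=3$; and a $\PP^{d(d+3)/2}$-bundle over
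$\PP^3\times\check\PP^3$ if $d\ge4$.
\item[(III)] For the remaining points with $b<-1$: the Grassmannian $G(2,6)$ if
$d=2$; the moduli space of Kronecker modules $\OO(-3)^2\to\OO(-2)^3$ if $d=3$; and
the empty set if $d\ge4$.
\item[(IV)] For $b>-1$ and $\kappa<0$: the space of Pandharipande--Thomas stable
pairs.
\end{enumerate}
Outside $\Omega^\circ$ there are no semistable objects, except on the final walls.
These are the boundary of $\Omega^\circ$ in $\Omega$ for $d=2$, and the locus
$(a,b)=(-3,-2)$ for $d=3$.
\end{thm}

\begin{cor}\label{cor:slice}
For skew lines, Theorem \ref{thm:main} describes
$\lambda_{\alpha,\beta,s}$-stability on the whole sector $\alpha<-\beta$ for every
$s>0$, and on the whole quadrant $\beta\le0$ for every $s\ge1/3$.
\end{cor}

So skew lines do have final walls, four of them. They do not reach the hyperbola,
which is why they are not seen in \cite{AG}. For $d\le3$ the moduli spaces in
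(I)--(III) were found near the hyperbola in \cite{AG,Sch}, and $W_0$ is the DT/PT
wall of Jardim--Lo--Maciocia--Martinez \cite{JLMM}. The new content of Theorem
\ref{thm:main} is the exact extent of each chamber, and that there is no other wall,
not even one creating a new component.

We do not list the walls beyond the ideal side. There one meets the duals of sheaves
of a different class \cite{JM}; for $d=2$ these are the ideals in
$\hilb^{2m+6}(\PP^3)$. We do prove that the list is finite, and this holds in
general.

\begin{thm}\label{thm:finite}
Let $v$ be any Chern character of nonzero rank on $\PP^3$. As $\sigma$ ranges over
$\BMS$, the stable factors of $\sigma$-semistable objects of class $v$ have only
finitely many Chern characters. Hence $v$ has finitely many walls in $\BMS$, and
finitely many moduli spaces occur.
\end{thm}

The closest earlier result is \cite[Main Theorem 2]{JLMM}. It applies to more general
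threefolds, but it fixes $s\ge1/3$, requires $\alpha>\alpha_0>0$, and counts only
walls that destabilize Gieseker stable sheaves, PT stable objects or their duals.
Jardim and Maciocia \cite{JM} study the shape of numerical walls and treat the class
$(2,0,-1,0)$ to the left of its hyperbola.

The difficulty is that numerical walls accumulate at the boundary of $\BMS$, and that
a semistable object may a priori have three cohomology sheaves of large rank. We cut
such an object with respect to $\Coh^\gamma$ for an integer $\gamma$. The integrality
of $\ch_1^\gamma$, with the Bayer--Macr\`i--Toda inequality, then leaves no room for
unwanted pieces. This use of integrality is in the spirit of \cite{Sch} and of
Feyzbakhsh--Thomas \cite{FT}. The description of stability by the roots of a cubic is
taken from Li's real reduction \cite{Li}.

Section \ref{sec:prelim} sets up the cutting procedure. Section \ref{sec:objects}
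applies it to objects of class $v$. Theorem \ref{thm:main} is proved in Section
\ref{sec:walls} and Theorem \ref{thm:finite} in Section \ref{sec:finite}.

The ground field is $\mathbb C$. The letter $V$ denotes a plane and $P$ a point.
Moduli spaces exist as algebraic spaces by \cite{PiT}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polynomials and tilt stability}

For a real polynomial $p=\sum_{i\le3}p_ix^i$ put $\ip pE=\sum i!\,p_i\,\ch_i(E)$. Thus
\[
 \ip p{\OO(k)}=p(k),\qquad \ip p{\OO_V(k)}=p(k)-p(k-1),\qquad \ip p{\OO_P}=6p_3,
\]
and $\ip{(x-\beta)^i}E=i!\,\ch_i^\beta(E)$. We write $q_{y,z}=(x-y)(x-z)$, and $e(p)$
for the sum of the roots of a monic cubic $p$.

We use the tilted hearts $\Coh^\beta$ and the slopes
$\nu_{\alpha,\beta}=(\ch_2^\beta-\frac{\alpha^2}2\ch_0)/\ch_1^\beta$ of
\cite{BMT,BMS}. The semicircle with endpoints $y<z$ on the $\beta$-axis is a numerical
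wall for $G$ when $\ip{q_{y,z}}G=0$. Tilt semistability is a closed condition, and is
constant along numerical walls (\cite[Appendix B]{BMS}, \cite[Theorem 3.3]{Sch}). By
\cite{Mac,BMS}, tilt semistable objects satisfy
\begin{equation}\label{eq:BMT}
 \alpha^2(\ch_1^2-2\ch_0\ch_2)+4(\ch_2^\beta)^2-6\ch_1^\beta\ch_3^\beta\ge0 .
\end{equation}

At the point $(\alpha,\gamma)$ of the semicircle with endpoints $y<z$ we have
$\ip{q_{y,z}}{-}=\ch_1^\gamma\cdot(2\nu_{\alpha,\gamma}+2\gamma-y-z)$. So the
Harder--Narasimhan filtrations at this point give a torsion pair $(\T,\F)$ in
$\Coh^\gamma$, described as follows. An object is in $\T$ if each nonzero quotient has
$\ip{q_{y,z}}{-}>0$ or is zero-dimensional. It is in $\F$ if no nonzero subobject has
either property. For $\gamma=(y+z)/2$, the tilt $\A(y,z)=\langle\F[1],\T\rangle$ is the
double tilt of \cite{BMT}. Write $\D^{\le0}(y,z)$ and $\D^{\ge0}(y,z)$ for its aisles.
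The following is familiar from \cite{Li}; we include a proof.

\begin{lem}\label{lem:hearts}
The heart $\A(y,z)$ does not depend on $\gamma\in(y,z)$. If $y<y'<z<z'$, then
$\D^{\le0}(y',z')\subset\D^{\le0}(y,z)$ and $\D^{\ge0}(y,z)\subset\D^{\ge0}(y',z')$.
\end{lem}

\begin{proof}
Let $\gamma<\gamma'$ lie in $(y,z)$, with torsion pairs $(\T,\F)$ and $(\T',\F')$. Let
$\X=\Coh^\gamma\cap\Coh^{\gamma'}$, and let $\Y$ consist of the torsion free sheaves with
all slopes in $(\gamma,\gamma']$. Then $(\X,\Y)$ and $(\Y[1],\X)$ are torsion pairs in
$\Coh^\gamma$ and $\Coh^{\gamma'}$. By Bogomolov's inequality $\ip{q_{y,z}}-$ is negative
on nonzero objects of $\Y$. Hence $\Y\subset\F$ and $\Y[1]\subset\T'$, so $\T$ and $\F'$
lie in $\X$.

The image and cokernel in $\Coh^\gamma$ of a map from $\T$ to $\F'$ lie in $\X$. So the
image lies in $\T\cap\F'=0$, and $\T\subset\T'$. Next let $X\in\X\cap\F$, with $\T'$-part
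$S$. Then $S\in\X$, and the kernel of $S\to X$ in $\Coh^\gamma$ lies in $\Y$. So
$S\in\F\cap\T'=0$. Thus $\F[1]\subset\langle\F'[1],\Y[1]\rangle$. One heart contains the
other, so they are equal.

For the second claim, $q_{y,z}-q_{y',z'}$ is a positive multiple of $x-\gamma$ for some
$\gamma\in(y',z)$. Compare the two torsion pairs in this $\Coh^\gamma$.
\end{proof}

\subsection{Bridgeland stability}\label{sec:BMS}

Let $y<z$, and let $f$ be a monic cubic with $f(y)>0>f(z)$. By \cite{Mac} and
\cite[Section 8]{BMS},
\[
 \big(\A(y,z),\ Z=-\ip f{-}+i\ip{q_{y,z}}{-}\big)
\]
is a stability condition with the support property, and depends continuously on
$(y,z,f)$. The open set $\BMS$ is the union of the $\widetilde{\mathrm{GL}}{}_2^+(\RR)$-orbits
of these. Points are stable of phase $1$. Line bundles are stable throughout $\BMS$,
since the quadratic forms giving the support property vanish on them
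\cite[Theorem 8.7, Proposition A.8]{BMS}. The phase of $\OO(k)$ is $\psi(k)$, where
$\pi\psi(x)$ is the continuous argument of $-f(x)+iq_{y,z}(x)$ with $\psi(z)=0$. By Serre
duality, a semistable object $E$ of phase $\phi$ satisfies
\begin{equation}\label{eq:vanish}
 H^i(E(-k))\ne0\ \Longrightarrow\ \psi(k)-\phi\le i\le\psi(k-4)-\phi+3 .
\end{equation}
The ideal sheaf of a curve maps to $\OO$ and receives a nonzero map from some
$\OO_P[-2]$. If it is stable, its phase therefore lies in $(-1,\psi(0))$, as claimed in
the introduction.

Let $f$ have roots $t_1<t_2<t_3$, and let $\Sl(f)$ be the category of semistable objects
of phase $1/2$. It does not depend on $(y,z)\in(t_1,t_2)\times(t_2,t_3)$. Indeed,
membership is a closed condition, and it is open because stable factors remain stable
with $\Re Z=0$. In particular
\begin{equation}\label{eq:pos}
 \ip{q_{y,z}}E\ge0\qquad\text{for }E\in\Sl(f)\text{ and }t_1\le y\le t_2\le z\le t_3 .
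\end{equation}

Given $\sigma$ and $\phi\in(-1,1)$, define $a<b$ by $\psi(a)=\phi-1$ and $\psi(b)=\phi$,
and put $q=q_{a,b}$. If $\phi\neq0$, let $t$ be the third solution of
$\psi(t)\equiv\phi \pmod 1$, and from now on let $f=(x-t)q$. The semistable objects of
phase $\phi$ are as follows.
\begin{itemize}
\item If $\phi>0$, then $t<a$, and they are the objects of $\Sl(f)$.
\item If $\phi<0$, then $t>b$, and they are the objects of $\Sl(f)[-1]$.
\item If $\phi=0$, they are the extensions $T\to E\to K[-1]$, where $K$ is a
zero-dimensional sheaf, $\ip qT=0$, and $T$ is tilt semistable of finite slope on the
semicircle with endpoints $a,b$.
\end{itemize}

\subsection{Blocks}

Fix an integer $\gamma$. For $G\in\Coh^\gamma$ put
\[
 w(G)=\ip{x-\gamma}G\in\mathbb Z_{\ge0},\qquad
 \xi(G)=\ip{x(x-\gamma)}G/w(G)=\gamma+2\nu_{0,\gamma}(G).
\]
Call $G$ \emph{pure} if it has no nonzero subobject with $w=0$. A \emph{block} is a
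nonzero pure object $G$ with $\xi(G')<\xi(G)$ for all $G'\subset G$ such that
$0<w(G')<w(G)$. The category $\Coh^\gamma$ is noetherian, and $w$ and $w\xi$ are
integers. So a pure object has a Harder--Narasimhan filtration for $\xi$. This refines to
a filtration by blocks $G_1,G_2,\dots$, with $G_1$ a subobject and
$\xi_1\ge\xi_2\ge\cdots$. Here $\xi_i=\xi(G_i)$, and likewise $w_i=w(G_i)$.

\begin{lem}\label{lem:block}
Let $G$ be a block with invariants $w$ and $\xi$.
\begin{enumerate}
\item[(B1)] $\ip{(x-\gamma)p}G\le w\,p(\xi)$ for every monic quadratic $p$.
\item[(B2)] Suppose $\xi\ne\gamma$, and let $y<z$ be these two numbers. Then $G$ is tilt
semistable of finite slope on the semicircle with endpoints $y,z$. For $\deg p\le2$ we
have $\ip pG=\lambda_+p(z)-\lambda_-p(y)$, where $\lambda_\pm\ge0$ and the coefficient
belonging to $\xi$ is $w/|\xi-\gamma|$.
\item[(B3)] The integer $w(\xi-\gamma+1)$ is even.
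\item[(B4)] Suppose $w=1$. If $G$ has rank one, then $G=\I_Y(\gamma+1)$ with
$\dim Y\le1$. If it has rank zero, it is a twist of $\I_{Y/V}$ with $Y\subset V$ finite.
\end{enumerate}
\end{lem}

\begin{proof}
The ranks of subobjects of $G$ are bounded below by $-\mathrm{rk}\,\mathcal H^{-1}(G)$,
and the gaps $\xi(G)-\xi(G')$ are at least $1/w^2$. So $G$ is
$\nu_{\alpha,\gamma}$-stable for small $\alpha>0$. Letting $\alpha\to0$ in \eqref{eq:BMT}
gives (B1). The numerical walls through $(\alpha,\gamma)$ converge to the semicircle in
(B2). The affine function $\beta\mapsto\ch_1^\beta(G)$ is then nonnegative on $[y,z]$ and
positive at $\gamma$, and $\ip{q_{y,z}}G=0$. This gives (B2). Statement (B3) is the
integrality of $c_2$. If $w=1$, then $G$ is stable for all $\alpha$, and (B4) follows
from the description of tilt stable objects for $\alpha\gg0$ in \cite[Lemma 2.7]{BMS}.
\end{proof}

By (B2), if $y<\gamma<z$, then a block $G$ satisfies
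\begin{equation}\label{eq:range}
 \xi<y\ \Longrightarrow\ \ip{q_{y,z}}G<0,\qquad\qquad
 \xi>z\ \Longrightarrow\ \ip{q_{y,z}}G>0 .
\end{equation}

\subsection{Cutting a semistable object}

In the next two lemmas $E$ is any semistable object of phase $\phi\in(-1,1)$, and
$\gamma$ is an integer in $(a,b)$.

\begin{lem}\label{lem:A}
If $\phi>0$, there is a triangle $K\to E\to T$ with the following properties.
\begin{enumerate}
\item[(i)] $T\in\Coh^\gamma$ is pure, its quotients have $\ip q{-}\ge0$, and its blocks
have $\xi_i\ge a$.
\item[(ii)] For $t<y<a<z$ we have $K\in\A(y,z)$, and $\ip{q_{y,z}}K>0$ unless $K=0$. Also
$\ip fK\le0$, and $\ip{x-y}K\le0$ for $t\le y\le\gamma$.
\item[(iii)] Let $u=\ip{q_{t,a}}K$. Then $0\le u\le\ip qK$. For a monic cubic $p$ with
$p(t)\le0\le p(a)$,
\[
 \ip pK\le\ip fK+(e(f)-e(p))\,u .
\]
If moreover $p(t)<0$, $e(p)>e(f)$ and $K\ne0$, then $\ip pK<0$.
\end{enumerate}
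\end{lem}

\begin{proof}
For $t<y<a$ and $\gamma<z<b$ we have $E\in\A(y,z)$. So $E$ has cohomology objects
$F\in\F$ in degree $-1$ and $T_0\in\T$ in degree $0$ with respect to $\Coh^\gamma$. Let
$S\subset T_0$ be the maximal subobject with $w=0$, and let $T=T_0/S$. Then $K$ is an
extension of $S$ by $F[1]$, and is a subobject of $E$ in $\A(y,z)$. This gives
$\ip fK\le0$ and $\ip{x-\gamma}K\le0$. Letting $(y,z)\to(a,b)$ and applying
\eqref{eq:range} to the last block gives (i).

Now let $t<y<a<z$. By construction $K\in\D^{\le0}(y',z')$ whenever $y'<\gamma<z'$. So
$K\in\D^{\le0}(y,z)$ by Lemma \ref{lem:hearts}. The same lemma gives
$E\in\D^{\ge0}(y,z)$. Also $T[-1]\in\D^{\ge0}(y,z)$, because it has no cohomology sheaves
in negative degree. Hence $K\in\A(y,z)$ and $\ip{q_{y,z}}K\ge0$. Letting $z\to\infty$ and
$y\to t$ gives $\ip{x-t}K\le0$. The function $\ip{q_{y,z}}K$ is affine in each variable,
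so if it vanishes at one of our points it vanishes identically. Then $K$ would be a
subobject of $E$ of phase $1$, so $K=0$. This proves (ii).

The inequalities in (iii) follow from (ii), since $q=q_{t,a}-(b-t)(x-a)$ and
\[
 p=f+(e(f)-e(p))\,q_{t,a}+\frac{p(a)}{a-t}(x-t)-\frac{p(t)}{a-t}(x-a).
\]
In the last situation, $\ip pK=0$ forces $u=\ip{x-a}K=0$. As $t<a<\gamma$, the function
$\ip{x-y}K$ then vanishes identically. So $\ch_{\le2}(K)=0$ and $K=0$.
\end{proof}

\begin{lem}\label{lem:B}
If $\phi<0$, there is a triangle $T\to E\to K[-1]$ with $T,K\in\Coh^\gamma$ and the
following properties.
\begin{enumerate}
\item[(i)] $T$ is pure, its subobjects have $\ip q{-}\le0$, and its blocks have
$\xi_i\le b$.
\item[(ii)] For $y<b<z<t$ we have $\ip{q_{y,z}}K>0$ unless $K$ is a zero-dimensional
sheaf. Also $\ip fK\ge0$, and $\ip{x-y}K\ge0$ for $\gamma\le y\le t$.
\item[(iii)] Let $u=\ip{q_{b,t}}K$. Then $0\le u\le\ip{q_{\gamma,b}}K$. For a monic cubic
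$p$ with $p(b)\le0\le p(t)$,
\[
 \ip pK\ge(e(f)-e(p))\,u .
\]
If moreover $p(t)>0$, $e(p)<e(f)$ and $K\neq0$, then $\ip pK>0$.
\end{enumerate}
If $\phi=0$, all this holds for any real $t>b$ and $f=(x-t)q$. In that case $K$ is
zero-dimensional and $a\le\xi_i\le b$.
\end{lem}

\begin{proof}
Let $T$ and $K$ be the cohomology objects of $E$ with respect to $\Coh^\gamma$. For
$a<y<\gamma$ and $b<z<t$, the sequence $0\to T[1]\to E[1]\to K\to0$ is exact in
$\A(y,z)$. This gives (i) and $\ip fK\ge0$. For $y<b<z<t$, Lemma \ref{lem:hearts} gives
$K\in\D^{\ge0}(y,z)$ and $E[1]\in\D^{\le0}(y,z)$. Also $T[2]\in\D^{\le0}(y,z)$, so
$K\in\A(y,z)$. The rest follows as in Lemma \ref{lem:A}, now expanding $p-f$ in the basis
$q_{b,t}$, $x-b$, $x-t$. The case $\phi=0$ follows from Section \ref{sec:BMS} and
\eqref{eq:range}.
\end{proof}

In the two situations, additivity gives respectively
\begin{align}
 \textstyle\sum_i w_i(\xi_i-y)+\ip{q_{y,\gamma}}K&=\ip{q_{y,\gamma}}E
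 &&(t\le y\le a),\label{eq:massA}\\
 \textstyle\sum_i w_i(z-\xi_i)+\ip{q_{\gamma,z}}K&=-\ip{q_{\gamma,z}}E
 &&(b\le z\le t).\label{eq:massB}
\end{align}
Every term on the left is nonnegative.

\section{The semistable objects}\label{sec:objects}

Let $v$ be as in Theorem \ref{thm:main}, and let $\sigma$ be on the ideal side.

\subsection{Numerical restrictions}

The class $v$ takes the values $1,0,-2d,2d\tau$ on $1,x,x^2,x^3$. Thus $\ip qv=\kappa$,
and $\Omega$ is defined by $\ip{(x-a)q}v<0$ and $\ip{(x-b)q}v<0$. If $\phi\ne0$, then
$\ip fv=0$, which reads $t\kappa=2d(a+b+\tau)$. If $\phi=0$, then $\kappa=0$. So over
$\Omega$ the numbers $\phi$ and $\kappa$ have the same sign. We shall use
\begin{equation}\label{eq:id}
 \ip{(x+2)\,q_{y,z}}v=2(y+d)(z+d)+(d-3)(d+2).
\end{equation}

The polynomial $h=x^2+\tau x+2d$ has no real root for $d=2$. For $d\ge3$ we have
$\tau\ge d+2$, $h(-1)>0$ and $h(-2)=-(d-3)(d+2)/d$. So its roots satisfy $a_*\le-d$ and
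$-2\le b_*<-1$, with strict inequalities when $d\ge4$.

\begin{lem}\label{lem:num}
If there is a semistable object of class $v$, then $(a,b)\in\Omega$, or $d\ge3$ and
$(a,b)=(a_*,b_*)$. For $d\ge3$, the points of $\Omega$ satisfy $a<a_*$, $b>b_*$ and
$a+b<-d-1$.
\end{lem}

\begin{proof}
If $\phi\ne0$, then \eqref{eq:pos} gives $\phi\kappa\ge0$. So either $(a,b)\in\Omega$, or
$\kappa=a+b+\tau=0$, which means $q=h$. If $\phi=0$, then \eqref{eq:BMT} gives
$a+b+\tau\le0$, with the same conclusion.

Let $d\ge3$ and $(a,b)\in\Omega$. Then $2d\,h(a)=2da(a+b+\tau)-2d\kappa>\kappa^2$, and
likewise $h(b)>0$. So $a,b\notin[a_*,b_*]$. Since $v$ vanishes on $x$, $h$ and $xh$, the
number $\ip pv$ is a positive multiple of $|a_*|p(b_*)-|b_*|p(a_*)$. For $p=(x-a)q$ this
would be positive if $b<a_*$ or $a>b_*$. Hence $a<a_*$ and $b>b_*$. Finally
$2d(a+b+\tau)<b\kappa\le d|b|(2-|b|)\le d$, so $a+b<-d-1$.
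\end{proof}

For integers with $k+l=d+1$ we have
\begin{equation}\label{eq:split}
 v=[\OO(-2)]+[\OO_V(-k)]+[\OO_V(-l)]+\big((k-1)(l-1)-1\big)[\OO_P].
\end{equation}
A block $G\in\Coh^{-2}$ with $w=1$ and rank $\rho$ has $\xi=1-2k$ for an integer $k$, by
(B3), and
\begin{equation}\label{eq:G}
 [G]=\rho[\OO(-2)]+[\OO_V(-k)]-n[\OO_P].
\end{equation}
If $\rho=0$, then $G=\I_{Y/V}(-k)$ and $n\ge0$ is the length of $Y$. If $\rho=1$, then
$G=\I_Y(-1)$, where the one-dimensional part of $Y$ has degree $k-1$. Again $n\ge0$,
because plane curves have the largest arithmetic genus for their degree \cite{Har}.

We shall meet three types of semistable objects $E$ of class $v$.
\begin{enumerate}
\item[(a)] There is an exact sequence $0\to\I_Y(-1)\to E\to\I_{Y'/V}(-d)\to0$, with $Y$
and $Y'$ finite of total length one. Moreover $a+b\le-2d-1$.
\item[(b)] $d\le3$, and $E$ is a pure object of $\Coh^{-2}$ all of whose blocks have
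$\xi=-d$.
\item[(c)] $b>-1$, and $E$ is an extension of $K[-1]$ by an ideal sheaf, with $K$
zero-dimensional.
\end{enumerate}
For the rest of this section, assume that $(a,b)\in\Omega$, or that $d\ge4$ and
$(a,b)=(a_*,b_*)$.

\subsection{Positive phase}

\begin{pro}\label{pro:DT}
Let $\phi>0$, and if $d=2$ let $a\le-4$. Then every semistable $E$ of class $v$ and phase
$\phi$ is of type (a) or (b).
\end{pro}

\begin{proof}
We first show that
\begin{equation}\label{eq:ab}
 (a+1)(b+1)<d .
\end{equation}
For $d=2$ this follows from $(t+4)\kappa=4\big((a+1)(b+1)-2\big)$, and it implies
$b>-5/3$. For $d\ge3$ put $\Sigma=-a-b$. Then
\[
 \kappa(\Sigma-2)\le\kappa|t|=2d(\Sigma-\tau)<(\Sigma-2)(\Sigma-d-1).
\]
The last inequality holds because the difference is a monic quadratic in $\Sigma$ with
discriminant $25-2d-3d^2<0$. So $\kappa<\Sigma-d-1$, which is \eqref{eq:ab}.

Apply Lemma \ref{lem:A} with $\gamma=-2$, and let $y\in(t,a)$. The right side of
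\eqref{eq:massA} is $2(-d-y)$.

\emph{Step 1: either $E$ has type (b), or $\xi_1>-d$.} Let $m=\max(d,3)$ and
$p=(x+2)(x+m)(x-a)$. We have $a+b\le-m-2$: for $d\ge3$ since $a+b\le-\tau$, and for $d=2$
since $a\le-4$ and $ab>4$. Hence $e(p)>e(f)$, and also $p(t)<0$. By \eqref{eq:id},
$\ip pv\ge0$, strictly if $d\ge4$.

Suppose all $\xi_i\le-m$. Then (B1) and Lemma \ref{lem:A}(iii) force $K=0$ and $d\le3$.
The mean of the $\xi_i$ with weights $w_i$ is then $-d$. So $d=3$ and $E$ has type (b).

Suppose $d=2$ and $-3<\xi_1\le-2$. By (B3), $w_1(\xi_1+3)\ge2$, so $w_1\ge2$ and
$w_1(\xi_1-y)\ge2(-2-y)$. By \eqref{eq:massA}, $E=G_1$ and $E$ has type (b).

\emph{Step 2: if $\xi_1>-d$, then $G=G_1$ has rank one.} By \eqref{eq:massA}, $w_1=1$.
Write $[G]$ as in \eqref{eq:G}. Then $2k\le d$, so $l=d+1-k\ge d/2+1$. Put $Q=T/G$ and
$R=v-[G]=[K]+[Q]$. By \eqref{eq:split},
\[
 R=(1-\rho)[\OO(-2)]+[\OO_V(-l)]+n'[\OO_P],\qquad n'=n-1+(k-1)(l-1).
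\]
We have $0\le\ip qR=(1-\rho)q(-2)-(a+b+2l+1)$, with $q(-2)<0$. If $\rho\le0$, the right
side is at most $(a+1)(b+1)-d$, contrary to \eqref{eq:ab}. So $\rho\ge1$.

If $l=2$, then $k=1$, and (B2) gives $\rho\le1$. In general
$\ip{q_{y,-2}}R=1-2l-y$. So $a\le1-2l$, and the blocks of $Q$ have $\xi_i\le1-2l$, strictly
if $K\ne0$. Put $\gamma'=-l-1\ge1-2l$. By (B2) and Lemma \ref{lem:A}(ii),
\[
 0\le\ip{q_{y,\gamma'}}R=(1-\rho)(l-1)(-2-y)-l-y .
\]
For $l\ge3$ this forces $\rho\le1$. Thus $\rho=1$ in all cases. Hence $k\ge1$, $n\ge0$ and
\[
 \kappa':=\ip qR=-(a+b+2l+1)\ge0 .
\]
It follows that $a\le-l-2$; for $l=2$ this is our hypothesis.

If $K=0$, then $Q$ is a block with $w=1$ and rank zero. So $n'\le0$, which forces $k=1$,
and $E$ has type (a).

\emph{Step 3: $K\ne0$ is impossible.} We cut again, at $\gamma'$. Each block of $Q$ has
$\xi_i<\gamma'$. By (B2) it is a pure object of $\Coh^{\gamma'}$, and by \eqref{eq:range}
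its blocks in that category have slopes at least $\xi_i\ge a$. So $[Q]$ is a sum of
classes of blocks in $\Coh^{\gamma'}$, with invariants $w_j'$ and $\xi_j'\ge a$, and
\[
 \textstyle\sum_j w'_j(\xi'_j-y)<\ip{q_{y,\gamma'}}R=-l-y .
\]
If some $\xi_j'>-l-2$, then $w_j'(\xi_j'+l+2)\ge2$ by (B3), and that term alone is at
least $-l-y$. So all $\xi_j'\le-l-2$.

Let $p=(x+l+1)(x+l+2)(x-t)$. Then $\ip pQ\le0$ by (B1). In Lemma \ref{lem:A}(iii) we have
$e(f)-e(p)=2-\kappa'$ and $0\le u\le\kappa'$, so $(2-\kappa')u\le1$. Put $r=-l-a$ and
$r'=-l-t$, so that $2\le r<r'$. We obtain
\begin{equation}\label{eq:last}
 2r'+6n'=\ip pR\le\ip fK+1\le1 .
\end{equation}
Hence $n'=-1$, so that $l=d$ and $G=\OO(-1)$, and $r'\le7/2$.

For $-2<z<\min(b,-1)$ the objects $K$, $G$ and $Q$ all lie in $\A(y,z)$. So $Q$ is a
quotient of $E$ there, and $\ip fQ\ge0$. Thus $\ip fK\le\ip fR=\ip f{\OO_V(-d)}-6$. Now
\begin{equation}\label{eq:plane}
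 \ip f{\OO_V(-d)}=(r-1)(r'-1)-(b+d)(r+r'-1),
\end{equation}
and this is less than $(r'-1)^2-1$ because $b+d>1/3$. So \eqref{eq:last} gives
$r'^2-4r'+1>0$, which is false for $2<r'\le7/2$.
\end{proof}

\subsection{Nonpositive phase}

\begin{pro}\label{pro:PT}
Let $d\ge3$. Suppose that $\phi\le0$ and $b<-1$, or that $\phi<0$ and $b>-1$. Then every
semistable $E$ of class $v$ and phase $\phi$ is of type (b) or (c).
\end{pro}

\begin{proof}
Apply Lemma \ref{lem:B} with $\gamma=-2$, taking $t\gg0$ if $\phi=0$. For $\phi<0$ we have
$e(f)=abt/(2d)-\tau$ and $0<ab\le2d$. So in both cases
\begin{equation}\label{eq:ef}
 e(f)\ge b-\tau .
\end{equation}

\emph{Step 1: either $E$ has type (b), or some $\xi_i<-d$.} Suppose all $\xi_i\ge-d$. Let
$r=\min(-d,a+t+2)$ and $p=(x+2)(x-b)(x-r)$. By (B1) and Lemma \ref{lem:B}(iii),
$\ip pv\le0$. If $r=a+t+2$, then $\phi<0$ and $p=f-(a+2)(t+2)(x-b)$. This gives
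$\ip pv=b(a+2)(t+2)>0$, a contradiction. So $r=-d<a+t+2$. Now \eqref{eq:id} forces $d=3$
and $K=0$. The weighted mean of the $\xi_i$ is $-3$, so $E$ has type (b).

\emph{Step 2: otherwise the last block $G$ has rank zero.} The right side of
\eqref{eq:massB} is $2(z+d)$, so $w(G)=1$. Write $[G]$ as in \eqref{eq:G}. Then
$2k\ge d+2$. Put $j=d-k\le d/2-1$. Let $T'$ be the kernel of $T\to G$, and let
\[
 R=[T']-[K]=(1-\rho)[\OO(-2)]+[\OO_V(-j-1)]+n'[\OO_P],\qquad n'=n-1+j(k-1).
\]
By (B2), $\rho\ge-1/(2k-3)$, so $\rho\ge0$. Also
$0\ge\ip qR=(1-\rho)q(-2)-(a+b+2j+3)$. Since $a+b<-d-1$, this forces $\rho=0$. So
$G=\I_{Y/V}(-k)$ and $n\ge0$.

\emph{Step 3: $j=0$.} By \eqref{eq:massB} with $z=b$, the blocks of $T'$ satisfy
\[
 \textstyle\sum_i w_i(b-\xi_i)+u\le b+2j+1 .
\]
Hence $j\ge0$. Moreover $r=u-2j-1$ satisfies $r\le b$ and $r\le\xi_i$ for these blocks.
For $p=(x+2)(x-b)(x-r)$ we get $\ip p{T'}\le0$ and $\ip pK\ge(e(f)-b-r+2)u$. On the other
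hand $\ip pR=(b+2j+1)u-j(j-1)+6n'$. Therefore
\[
 6n'-j(j-1)\le u\big(u-4j-4-e(f)\big)\le(2j+1)(\tau-2j-3).
\]
Here we used \eqref{eq:ef}, $0\le u\le b+2j+1$ and $\tau>2j+3$. If $j\ge1$, then $d\ge4$
and $jk\ge d-1$. The left side minus the right side is then at least
\[
 3jk-\frac{3d+9}2+\frac{3(2j+1)}d\ \ge\ \frac{3(d-2)(d-3)}{2d}>0 .
\]
So $j=0$. This gives $b\ge-1$, hence $b>-1$ and $\phi<0$.

\emph{Step 4.} Now $R$ equals $[\OO(-1)]$ modulo points, and the blocks of $T'$ have
$-1\le\xi_i\le b$. For $b<z<t$ we have $\ip{q_{-1,z}}R=0$, and $\ip{q_{-1,z}}{T'}\le0$ by
(B2). By Lemma \ref{lem:B}(ii), $K$ is zero-dimensional. Then $T'=\I_{Y'}(-1)$ with $Y'$
finite, by (B4).

Since $\phi<0$, we have $\Ext^1(\OO_P,T)\subset\Ext^1(\OO_P,E)=0$ for all $P$. So $Y'$ is
empty, and then $Y$ is empty because $\Ext^2(\OO_P,\OO)=0$. If
$0\to\OO(-1)\to T\to\OO_V(-d)\to0$ were split, then $\OO(-1)$ would be a summand of $E$,
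for the same reason. This is impossible as $b\ne-1$. So $T$ is the ideal of a plane curve,
and $E$ has type (c).
\end{proof}

\subsection{The remaining cases for skew lines}

\begin{pro}\label{pro:two}
Let $d=2$.
\begin{enumerate}
\item[(i)] If one of the inequalities \eqref{eq:final} is strictly reversed, there is no
semistable object of class $v$.
\item[(ii)] If $(a,b)\in\Omega^\circ$, $a>-4$ and $b<-1$, every semistable object of class
$v$ is stable.
\item[(iii)] If $(a,b)\in\Omega^\circ$, $b>-1$ and $\phi<0$, every semistable object of
class $v$ and phase $\phi$ is of type (c).
\end{enumerate}
\end{pro}

\begin{proof}
Let $E$ be semistable of class $v$ and phase $\phi$. Then $\chi(E(m))=4,0,-1,2$ for
$m=2,1,0,-2$.

(i) In each case \eqref{eq:vanish} contradicts these values. If $a>-2$, then $E(-2)$ has
only $H^1$. If $b<-2$, then $a>-4$ by \eqref{eq:ab}, and $E(2)$ has only $H^1$. If
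$(a+1)(b+1)>2$, then $\kappa>0$ and $t>-4$, and $E$ has no cohomology. If $a+b>-3$, then
$\kappa<0$ and $t<0$, and $E$ has only $H^2$.

(ii) Let $G$ be a stable factor of $E$. By \eqref{eq:vanish}, $G$ and $G(1)$ have only
$H^1$. So $H^*(G(1))=0$ for all factors, and $H^*(G)=0$ for all but one factor $G_0$,
which has $h^1(G_0)=1$. Also $H^2(G)=H^3(G(-1))=H^4(G(-2))=0$, so the Koszul complex gives
$H^1(G(2))=0$. By \eqref{eq:vanish}, $G(2)$ then has only $H^0$.

Represent $G$ by a minimal Beilinson complex in $\OO(-4),\dots,\OO(-1)$. By the above,
$\OO(-1)$ does not occur and $\OO(-2)$ occurs only in degree $0$. The bundle $\OO(-4)$
occurs only for $G_0$, once, in degree $-2$. A copy of $\OO(-3)$ in a degree other than
$-1$ would split off. This is impossible, because $\phi-2<\psi(-3)<\phi$; note that
$t<-4$ when $\phi>0$. Since $v=[\OO(-4)]-4[\OO(-3)]+4[\OO(-2)]$, we find
\[
 G_0=[\OO(-4)\to\OO(-3)^m\to\OO(-2)^n],\qquad m,n\le4 .
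\]

Suppose the linear forms in the first map span a space of dimension $m'\le3$. At a common
zero $P$, Serre duality gives a nonzero map $\OO_P[-1]\to G_0$. It is not an isomorphism,
so $\phi>0$. Choose $-4<y<\min(a,-3)$ and $\max(a,-3)<z<-2$. Then $\A(y,z)$ contains
$\OO(-4)[2]$, $\OO(-3)[1]$ and $\OO(-2)$. The subcomplex generated by $\OO(-4)$ is
therefore a subobject of $G_0$. Its terms have ranks $1,m',n'$, with
$n'\le\binom{m'}2\le m'$. Since $f(-4)=4(f(-3)-f(-2))>0>f(-2)$, it has
$\ip f{-}\ge(1-m'/4)f(-4)>0$. This contradicts stability.

So $m=4$. Any other factor would be $\OO(-2)$, which has the wrong phase.

(iii) Here $t>0$. Apply Lemma \ref{lem:B} with $\gamma=-1$. The cubic $p=x(x+1)(x+2)$ has
$\ip pv=0$, $p(b)<0<p(t)$ and $e(p)=-3<e(f)$. If all $\xi_i\ge-2$, then (B1) and Lemma
\ref{lem:B}(iii) give $K=0$. But then $E=T$ has $w=1$ and $\xi=-4$. So some $\xi_i<-2$.
For $z=0$ the right side of \eqref{eq:massB} is $4$. By (B3), this block has $w=1$ and
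$\xi=-4$. Hence it is all of $T$, and $K$ is zero-dimensional. By (B4), $T$ is an ideal
sheaf.
\end{proof}

\section{Walls, chambers and moduli spaces}\label{sec:walls}

Over $\Omega$, the semistable objects of class $v$ depend only on $(a,b)$, by Section
\ref{sec:BMS}. Every point of $\Omega$ occurs. For $\kappa\ne0$, use the cubic $f$ with
any admissible $(y,z)$. For $\kappa=0$, use $\A(a,b)$ with a cubic close to $(x-a)q$. The
functional $\Im(Z/Z(v))$ is a positive multiple of the one given by
$q\cdot(\kappa x-2d(a+b+\tau))$. As $\BMS$ is open, nearby points of $\Omega$ come from
nearby stability conditions. By local finiteness of walls \cite[Section 9]{Bri}, the set
of stable objects is thus locally constant on $\Omega$ wherever there is no strictly
semistable object.

For a monic cubic $f$, the equation $\ip fv=0$ can be written as
\begin{equation}\label{eq:2d}
 f(-2d)=2d\,f(-1)-(2d-1)(d^2-d+6).
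\end{equation}
Thus $f(-1)\le6$ implies $f(-2d)<0$, except when $d=2$ and $f(-1)=6$.

\begin{lem}\label{lem:nowall}
Over $\Omega^\circ\setminus(W_0\cup W_1\cup W_2)$, every semistable object of class $v$ is
stable.
\end{lem}

\begin{proof}
Otherwise the direct sum $E$ of its stable factors is semistable and decomposable. By
Propositions \ref{pro:DT}, \ref{pro:PT} and \ref{pro:two}, $E$ has type (a) with
$\phi>0$, or type (b), or type (c) with $\phi<0$. In type (c), one summand would be the
shift of a zero-dimensional sheaf, which has the wrong phase. In types (a) and (b), $E$ is
pure in $\Coh^{-2}$ with $w=2$. So it is a sum of two blocks with $w=1$.

In type (b), (B3) gives $d=3$. By \eqref{eq:id}, equality holds in (B1) for both blocks.
So their classes lie in the span of $[\OO(-2)]$ and $[\OO(-3)]$. They are independent, as
$v$ is primitive. Hence $Z(\OO(-2))\in\RR Z(v)$, contrary to $a<-2<b$.

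In type (a), one summand is $\I_Y(-1)$, by uniqueness of the Harder--Narasimhan filtration
for $\xi$. As $b\ne-1$, the scheme $Y$ is a point. So $f(-1)=6$, $b<-1$ and
$\ip f{\OO_V(-d)}=0$. Since we are not on $W_2$, we have $a>-2d$, and so $d\ge3$. By
\eqref{eq:2d}, also $t>-2d$. In \eqref{eq:plane} we then have $2\le r<r'<d$ and
$b+d>d-2$. This gives $\ip f{\OO_V(-d)}<(d-1)-2(d-2)\le0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:conn}
The four regions (I)--(IV) are connected.
\end{lem}

\begin{proof}
For fixed $b$, the inequalities defining $\Omega^\circ$ are convex in $a$. So each
nonempty horizontal slice is an interval. It contains the point $a=2d/b$, by Lemma
\ref{lem:num} for $d\ge3$ and by inspection for $d=2$. This settles (I) and (IV).

Fix $b<-1$, and let $a'<a<2d/b$ lie in the slice, with cubics $f_{a'}$ and $f_a$. Then
$f_a-f_{a'}$ is a multiple of $(x-b)(x-2d/b)$. The multiple is positive, since
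$f_{a'}(a)<0$. So $f(-1)$ increases with $a$. Hence the slice of (III) is also an interval
containing $2d/b$, and (III) is connected.

By \eqref{eq:2d}, region (II) is identified with the set of monic cubics with $\ip fv=0$,
$0<f(-1)<6$ and two distinct roots below $-2d$. This set is open in an affine plane. For
each value of $f(-1)$ it is a nonempty half-line in the direction $(x+1)(x+2d)$. So it is
connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the two lemmas, the stable objects are constant in each of the four regions. It
suffices to identify them at one point of each.

\emph{Chambers (I) and (IV).} This is the wall crossing of \cite{JLMM}; we recall the
argument. Take a point of $W_0$ with $b>-1$. By Lemma \ref{lem:B} with $\gamma=-1$ and
(B4), the semistable objects are extensions of $K[-1]$ by an ideal sheaf, with $K$
zero-dimensional. All such extensions of class $v$ are semistable, because ideal sheaves
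are blocks with $w=1$. All stable factors but one have the form $\OO_P[-1]$. So $E$ is
stable on the side $\phi>0$ if and only if $\Hom(E,\OO_P[-1])=0$ for all $P$, that is,
$E$ is an ideal sheaf. It is stable on the side $\phi<0$ if and only if
$\Hom(\OO_P[-1],E)=0$ for all $P$. This characterizes stable pairs \cite{Bay,PT}.

\emph{Chambers (II) and (III) for $d\le3$.} The moduli spaces listed occur next to the
hyperbola on the side $\phi>0$, by \cite[Theorems 1.1 and 1.2]{AG} and
\cite[Theorem 1.2]{Sch} (see also \cite{Xia}). Each contains an ideal sheaf, so it occurs
on the ideal side. They follow the Hilbert scheme in the order (II), (III).

\emph{Chambers (II) and (III) for $d\ge4$.} Chamber (III) contains points with $\kappa=0$,
so it is empty by Proposition \ref{pro:PT}. In (II) we have $\Hom(\OO(-1),E)=0$. So by
Proposition \ref{pro:DT} every stable object is a nonsplit extension
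\begin{equation}\label{eq:ext}
 0\to\I_P(-1)\to E\to\OO_V(-d)\to0 .
\end{equation}

Conversely, at $(-2d,-1)$ the objects $\OO(-1)$ and $\OO_P[-1]$ are stable of phase $0$.
So is $\OO_V(-d)$, as it is a block with $w=1$ and $\Ext^1(\OO_P,\OO_V)=0$. Hence at
nearby points of $W_2$, both ends of \eqref{eq:ext} are stable of the same phase. A
nonsplit extension of two such objects is stable on the side where the subobject has
smaller phase \cite[Lemma 3.11]{Sch}. This side is (II).

From $0\to\OO(-1)\to\OO\to\OO_V\to0$ and Serre duality we get, for all $P$ and $V$,
\[
 \dim\Ext^1(\OO_V(-d),\I_P(-1))=\tbinom{d+2}2,\qquad \Ext^1(\I_P(-1),\OO_V(-d))=0 .
\]
The universal extension gives a bijective morphism from a projective bundle over
$\PP^3\times\check\PP^3$ to the moduli space. By \eqref{eq:ext},
$\dim\Ext^1(E,E)\le3+3+\binom{d+2}2-1$, which is the dimension of that bundle. So the
moduli space is smooth, and the morphism is an isomorphism.

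\emph{The walls.} The sets of stable objects differ on the two sides of each $W_i$. An
object that is stable on one side only is strictly semistable on $W_i$.

\emph{Outside $\Omega^\circ$.} By Lemma \ref{lem:num} and Proposition \ref{pro:two}(i),
only the stated final walls remain, together with the point $(a_*,b_*)$ for $d\ge4$. At
that point type (a) is excluded by $\tau<2d+1$, and type (c) by $b_*<-1$. So Propositions
\ref{pro:DT} and \ref{pro:PT} leave no semistable object. The final walls do carry
semistable objects: for $d=2$ because semistability is closed, and for $d=3$ the object
$\OO(-2)^3\oplus\OO(-3)^2[1]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:slice}]
The condition $\lambda_{\alpha,\beta,s}$ is given by $\A(\beta-\alpha,\beta+\alpha)$ and
the cubic $(x-\beta)^3-(1+6s)\alpha^2(x-\beta)$. If $0<\beta^2-\alpha^2<4$, then
$\phi<0<\psi(0)$. In the other cases $|\psi(0)-\phi|<1$, so it suffices to show that
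\[
 \tfrac14\,\Im\big(\overline{Z(v)}\,Z(\OO)\big)
 =(\alpha^2-\beta^2)(3+2\beta)-6s\alpha^2\beta
\]
is positive. This is clear if $\beta^2-\alpha^2\ge4$ and $\beta<0$. If
$\alpha\ge-\beta\ge0$ and $s\ge1/3$, it is at least $3(\alpha^2-\beta^2)-2\beta^3>0$.
\end{proof}

\section{Finiteness of walls}\label{sec:finite}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We may assume that $v$ has rank $v_0>0$. Let $\mu$ be its slope. Suppose there are
$\sigma_n\in\BMS$ and $\sigma_n$-semistable objects $E_n$ of class $v$, with stable
factors $F_n$ of pairwise distinct classes. Let $g_n$ be the polynomial representing
$\Im(Z_n/Z_n(v))$. It has three distinct roots in $\RR\cup\{\infty\}$, and $\ip{g_n}v=0$.
After rescaling and passing to a subsequence, $g_n\to g\ne0$. We show that the classes of
the $F_n$ are bounded along a further subsequence.

\emph{Case 1: $g$ has distinct roots.} Up to shift, the semistable objects in question
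depend only on $g_n$. So we may choose the $\sigma_n$ to converge in $\BMS$, and the
support property bounds the classes.

\emph{Case 2: $g$ has a finite multiple root $\beta$.} Let $k_0=\lfloor\beta\rfloor$. For
$k=k_0+1,k_0+2,k_0+3$ and large $n$, the interval $(k-4,k)$ contains two roots of $g_n$.
By \eqref{eq:vanish}, the stable factors of $E_n$ twisted by $\OO(-k)$ have cohomology in
one common degree. Hence $\sum_ih^i(F_n(-k))\le|\chi(E_n(-k))|$, which is bounded.

Beilinson's collection gives a triangle $F_n'\to F_n\to\OO(k_0)\otimes U_n$, with $U_n$ a
graded vector space. By the bound just found, $F_n'$ is built from a bounded number of
shifts of $\OO(k_0+1)$, $\OO(k_0+2)$ and $\OO(k_0+3)$. If
$U_n[-1]\to\Hom^*(\OO(k_0),F_n')$ is not injective, then a shift of $\OO(k_0)$ splits off
from $F_n$, and so equals $F_n$. Otherwise $\dim U_n$ is bounded. Either way the class of
$F_n$ is bounded.

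\emph{Case 3: $g$ has a multiple root at $\infty$.} Then $g$ is a multiple of $x-\mu$. So
one root of $g_n$ tends to $\mu$ and the other two tend to $\infty$. For a cubic $f$,
Lemma \ref{lem:A} applies to $\Sl(f)$ and Lemma \ref{lem:B} to $\Sl(f)[-1]$. Below we use
only the numerical inequalities in these lemmas and in Lemma \ref{lem:block}. The
substitution $x\mapsto-x$ exchanges those of the two lemmas, and preserves those for
$\phi=0$. So it suffices to treat the two cases below.

Fix an integer $\gamma<\mu-1-|\ip{(x-\mu)^2}v|$, and put $v_j=\ip{(x-\gamma)^j}v$. We cut
every stable factor of $E_n$ at $\gamma$. We shall prove the following.
\begin{enumerate}
\item[$(*)$] The number of blocks and their invariants $w_i,\xi_i$ are bounded. The objects
$K$ have $\ch_0=\ch_1=0$, and their $\ch_2\ge0$ have bounded sum. The contribution of any
set of them to $\ch_3$ is bounded above.
\end{enumerate}
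Granting $(*)$, the numbers $\ip{(x-\gamma)^j}{F_n}$ are bounded for $j=1,2$. For $j=3$,
(B1) bounds them above, both for $F_n$ and for the sum of the other factors. So they are
bounded for $j=3$ too. Repeating this with $\gamma-1$ bounds the class of $F_n$.

\emph{Case 3a: $\phi>0$, $t<a\to-\infty$ and $b\to\mu$.} Here the shift of $E_n$ lying in
$\Sl(f)$ has class $v$, by \eqref{eq:pos}. The number $\kappa=\ip qv$ is bounded, since
$t\kappa=\ip{xq}v=O(|a|)$. By Lemma \ref{lem:A}, the first block of each factor has
$\ip q{-}\le\kappa$. If it has $\xi>b$, then (B2) gives
$(\xi-b)(\xi-a)/(\xi-\gamma)\le\kappa$. So all blocks have $\xi_i\le\mu+o(1)$.

Let $M_1=\sum w_i$ and $M_2=\sum w_i(\xi_i-\gamma)$, summed over the blocks with
$\xi_i>\gamma$. Both are nonnegative integers. For $t<y<a$, \eqref{eq:massA} gives
\begin{equation}\label{eq:M}
 M_2+(\gamma-y)M_1\le v_2+(\gamma-y)v_1 .
\end{equation}
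So $M_1\le v_1$ for large $n$. Applying (B1) and Lemma \ref{lem:A}(iii) to
$(x-\gamma)^2(x-a)$ gives
\[
 v_3+(\gamma-a)v_2\le(\gamma-a)M_2+O(1).
\]
So $v_2\le M_2\le(\mu-\gamma+o(1))M_1$. By the choice of $\gamma$,
\[
 v_2=(\mu-\gamma)v_1+\ip{(x-\mu)^2}v>(\mu-\gamma)(v_1-1).
\]
Hence $M_1=v_1$, and equality holds in \eqref{eq:M}. So there are no other blocks, and each
$K$ has $\ch_{\le2}(K)=0$. Then $\ip fK\le0$ gives $\ch_3(K)\le0$. This proves $(*)$.

\emph{Case 3b: $a\to-\infty$ and $b\to\mu$, and either $\phi=0$, or $\phi<0$ with
$t\to+\infty$ and $b\le\mu$.} Again the shift of $E_n$ of phase $\phi$ has class $v$. For
$\phi=0$, the objects $K$ are zero-dimensional sheaves. Let $\phi<0$, and put
$\Delta=-\ip{(x-\mu)^2}v$. Then
\[
 0\le\textstyle\sum\ip qK\le-\ip qv=\Delta-v_0(a-\mu)(b-\mu)\le\Delta .
\]
Since $q=q_{b,t}+(t-a)(x-b)$, each $\ip{x-b}K$ is $o(1)$. The affine function $\ip{x-y}K$
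has integer slope and is nonnegative on $[\gamma,t]$. So $\ch_0(K)=\ch_1(K)=0$ for large
$n$, and $0\le\sum2\ch_2(K)\le\Delta$.

Now $\ip fK\ge0$ reads $3\ch_3(K)\ge e(f)\,\ch_2(K)$, and $\ip fv=0$ reads
\[
 (e(f)-3\mu)\Delta=v_0(a-\mu)(b-\mu)(t-\mu)-\ip{(x-\mu)^3}v .
\]
So either $\Delta=0$ or $e(f)$ is bounded below. Since the $K$ enter with a minus sign,
they satisfy $(*)$. Finally $\sum w_i=v_1$, and \eqref{eq:massB} with $z=b$ bounds the
$\xi_i$. This proves $(*)$, and with it the first assertion of the theorem.

For a given $\sigma$, the classes of the stable factors lie in an open half-space. So only
finitely many decompositions of $v$ into such classes occur. Their partial sums define
finitely many hyperplanes in the space of polynomials $g$, and these contain all walls.
They cut the semialgebraic set of possible $g$ into finitely many connected strata. On
each stratum the semistable objects are constant up to shift.
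\end{proof}

\end{document}
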